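# A short proof of blow-up for semilinear waves on Kerr and asymptotically flat space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that $\Box_g u+|u|^p=0$ on Kerr space-time, with $1<p<1+\sqrt2$, has data of size $\varepsilon$ whose lifespan is $O(\varepsilon^{-p(p-1)/(1+2p-p^2)})$. We prove this by rescaling and testing the equation against one fixed bump function. The proof works on every asymptotically flat space-time, without their structural condition on the metric. A short positivity argument reduces their results for focusing nonlinearities in spherical symmetry to the same estimate.

## 1. The theorem

### Setting

Let $n\ge2$. Consider
$$
\Box_g u+F(u)=0,\qquad \Box_g=|\det g|^{-1/2}\,\partial_\alpha\,|\det g|^{1/2}g^{\alpha\beta}\partial_\beta, \tag{1}
$$
on a smooth space-time with an end $\{t\ge0,\ x\in\mathbb R^n,\ |x|>R\}$. In the end, the Cauchy data are $(u_0,u_1)=(u,\partial_tu)|_{t=0}$.

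Let $m=\operatorname{diag}(-1,1,\dots,1)$, and let $g_L$ be the metric with components $g_{\alpha\beta}(Lt,Lx)$. We work on the compact set
$$
D=\bigl\{(t,x):\ t\ge0,\ \ 2t+\bigl||x|-3\bigr|\le2\bigr\}.
$$
In the variables $(t,r=|x|)$ this is a triangle with base $1\le r\le5$ and height $1$. Our only asymptotic assumption is
$$
g_L\to m\quad\text{in } C^2(D)\quad\text{as } L\to\infty. \tag{A}
$$

Asymptotic flatness in the sense of [7] means $\partial^\gamma(g-m)=O(|x|^{-|\gamma|-\delta})$ for some $\delta>0$, and this implies (A). Every Kerr metric satisfies (A) in the Cartesian coordinates $x=r\omega$ associated with Boyer–Lindquist coordinates. Indeed, $g_L$ is then the Kerr metric with parameters $(M/L,a/L)$. Its components are jointly smooth in $x\neq0$ and the parameters near $(0,0)$, where they equal $m$.

We call $g$ *spherically symmetric* if
$$
g=g_{tt}(t,r)\,dt^2+2g_{tr}(t,r)\,dt\,dr+g_{rr}(t,r)\,dr^2+r^2d\omega^2 .
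$$

As in [7], data supported in the end are measured by
$$
\|(u_0,u_1)\|_k=\sum_{|\gamma|\le k}\|(\nabla,\Omega)^\gamma(\nabla u_0,u_1)\|_{L^2\cap\dot H^{\sigma}},\qquad \sigma=-\frac12-\frac1p,
$$
where $\Omega$ denotes the rotation fields.

The lifespan $T_*(u_0,u_1)$ is the supremum of the times up to which the Cauchy problem is well posed. We use this definition only as follows. For large $L$, the speed of light in the dilated set $LD$ is less than $2$, so $LD$ lies in the domain of determination of its base. Hence, if $T_*>L$, there is a distributional solution on $LD$ of class $C_tH^1\cap C^1_tL^2$, with $F(u)$ integrable. By uniqueness, it is radial when the metric is spherically symmetric and the data are radial.

Finally, put
$$
\kappa=\frac2{p-1}-\frac{n-1}2-\frac1p=\frac{2+(n+1)p-(n-1)p^2}{2p(p-1)} .
$$
For $p>1$, we have $\kappa>0$ exactly when $p$ is below the Strauss exponent $p_c(n)$. For $n=3$, $p_c=1+\sqrt2$ and $1/\kappa=p(p-1)/(1+2p-p^2)$.

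**Theorem.** *Assume (A), and let $1<p<p_c(n)$. Suppose that either*

*(a) $F(u)=|u|^p$, or*

*(b) $g$ is spherically symmetric, $F$ is continuous, and $F(u)=u^p$ for $u>0$.*

*Then for each $k$ there are $C,\varepsilon_0>0$ such that, for every $0<\varepsilon<\varepsilon_0$, there is $u_1\in C_c^\infty(\{|x|>4R\})$ with*
$$
\|(0,u_1)\|_k\le\varepsilon,\qquad T_*(0,u_1)\le C\varepsilon^{-1/\kappa}.
$$

An explicit class of such data is given in (2) below. The Theorem contains all three theorems of Liu and Wang.

* **Kerr, $0\le a\le M$** [7, Theorem 1.3]. Take case (a) with $n=3$ and $k=2$. For data supported in $r>4R$, their norm $\|\cdot\|_X$ equals $\|\cdot\|_2$. The bound matches the known lower bound recalled below, which gives their sharpness assertion.
* **Schwarzschild, including $F(u)=|u|^{p-1}u$** [7, Theorem 1.2]. Take case (b) with $n=3$ and $k=2$.
* **Asymptotically flat space-times** [7, Theorem 1.4]. Its two assertions follow from (a) and (b).

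Their form of the bound, $3(\varepsilon_0\varepsilon)^{-1/\kappa}$, follows by decreasing $\varepsilon_0$ until $C\le3\varepsilon_0^{-1/\kappa}$.

### Previous results

John [5] found the critical power $1+\sqrt2$ in Minkowski space. On Schwarzschild and slowly rotating Kerr, Lindblad, Metcalfe, Sogge, Tohaneanu and Wang [8] proved small-data global existence for $p>1+\sqrt2$. The lower bound $T_*\ge c\varepsilon^{-1/\kappa}$ for data of size $\varepsilon$ holds for $a=0$, $2\le p<1+\sqrt2$ by Wang [11]. It holds for $a\ll M$, $2<p<1+\sqrt2$ by Dai, Fang and Wang [2].

On Schwarzschild, Catania and Georgiev [1] proved blow-up for data that move to infinity as $\varepsilon\to0$. Lai and Zhou [6] treated $\varepsilon$ times a fixed profile for $2\le p\le1+\sqrt2$. For rotating Kerr and general asymptotically flat metrics, the best result and simplest proof that I know of are those of Liu and Wang [7]. Their data, like ours, live at distance about $\varepsilon^{-1/\kappa}$.

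### What is new

The Kerr proof in [7, §3] first controls the support of the solution. It then uses the structural identity
$$
\partial_\beta\bigl(|\det g|^{1/2}g^{0\beta}\bigr)=0
$$
to derive a second-order differential inequality for a spatial average. By tuning two amplitudes in the data, it reduces this to a first-order inequality, which is integrated. **We replace all these steps by one integration by parts and the fact that $Ky-y^p$ is bounded above for $y\ge0$.** In particular, the structural identity, which is a hypothesis of [7, Theorem 1.4] for non-symmetric metrics, is unnecessary.

For case (b), [7, §§2 and 5] gives a separate blow-up proof. It uses tortoise or double null coordinates, an iteration of pointwise lower bounds along the outgoing cone, and a limit in an auxiliary exponent. We need only the sign of the solution, and do not derive those intermediate bounds.

The scale of the data is taken from [7]. Testing against a power of a cut-off is the method of Mitidieri and Pohozaev [9]; see also [10]. It is applied to slowly decaying data in [3], and it is one ingredient of [4, 6], where it is combined with special solutions of the linear wave equation. No such solutions are needed here.

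## 2. Proof of (a), including the Kerr theorem

Fix any $f\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $f\ge1$ on $1\le|x|\le5$. If $n=2$, also arrange $\int f=0$ by adjusting $f$ outside this annulus. Take
$$
u_0=0,\qquad u_1(x)=A\,L^{-1-\frac2{p-1}}f(x/L). \tag{2}
$$

**Step 1. If $A$ is a large enough constant, then $T_*\le L$ for all large $L$.**

Suppose $T_*>L$, and write $h=g_L$. The function $v(t,x)=L^{2/(p-1)}u(Lt,Lx)$ satisfies
$$
\Box_hv+|v|^p=0\ \text{ in } D,\qquad (v,\partial_tv)|_{t=0}=(0,Af). \tag{3}
$$
By (A), both $\mu=|\det h|^{1/2}$ and $-h^{00}$ lie in $[\frac12,2]$ for large $L$.

Fix a smooth $\chi\ge0$ on $\mathbb R^{1+n}$, supported in the ball of radius $\frac12$ about $(0,3e_1)$ and positive at the centre. It vanishes near the sloping sides of $D$. Put
$$
\varphi=\chi^q,\qquad q=\frac{2p}{p-1}>2 .
$$
Since $q-2=q/p$, the chain rule and (A) give $|\Box_h\varphi|\le K\varphi^{1/p}$, with $K$ independent of $L$ and $A$.

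Multiply (3) by $\varphi\mu$ and apply Green's formula. As $v(0,\cdot)=0$, there is only one boundary term:
$$
A\int_{t=0}(-h^{00})f\varphi\,\mu\,dx=\int_D\bigl(-v\,\Box_h\varphi-|v|^p\varphi\bigr)\,\mu\,dt\,dx .
$$
With $y=|v|\varphi^{1/p}$, the bracket on the right is at most $Ky-y^p\le K^{p/(p-1)}$. Therefore
$$
\frac A4\int\varphi(0,x)\,dx\le 2\,|D|\,K^{p/(p-1)} . \tag{4}
$$
This inequality does not involve $L$. Fix $A$ so large that it fails. Then $T_*\le L$.

**Step 2. The size of the data.**

Each function $w=(\nabla,\Omega)^\gamma f$ belongs to $\dot H^\sigma$. For $n\ge3$ this holds because $\sigma>-\frac32$. For $n=2$ we also use $\int w=0$, which gives $\hat w(\xi)=O(|\xi|)$.

Replacing $w$ by $w(\cdot/L)$, with $L\ge1$, multiplies its $\dot H^\sigma$ norm by $L^{n/2-\sigma}$ and its $L^2$ norm by the smaller factor $L^{n/2}$. Rotations commute with this dilation, and each $\nabla$ gains a factor $L^{-1}$. Hence
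$$
\|(0,u_1)\|_k\le B\,L^{-1-\frac2{p-1}+\frac n2-\sigma}=B\,L^{-\kappa},
$$
with $B$ independent of $L$.

Choose $L=(B/\varepsilon)^{1/\kappa}$. Since $\kappa>0$, we have $L\to\infty$ as $\varepsilon\to0$. So for small $\varepsilon$, Step 1 applies and $u_1$ is supported in $|x|>4R$. This proves (a) with $C=B^{1/\kappa}$. $\qquad\blacksquare$

## 3. Proof of (b)

Use the data (2) with $f$ radial, and again suppose $T_*>L$. The rescaled solution $v$ is radial, has data $(0,Af)$, and solves $\Box_hv+F_L(v)=0$, where
$$
F_L(s)=L^{\frac{2p}{p-1}}F\bigl(L^{-\frac2{p-1}}s\bigr).
$$
For $s\ge0$ we have $F_L(s)=s^p$. It therefore suffices to prove the following lemma, because $v$ then solves (3) and Section 2 applies unchanged.

**Lemma.** *There is $A_0$ such that, for all large $L$ and all $A>A_0$, we have $v\ge0$ in $D$.*

*Proof.* We use Laplace's classical factorisation of a hyperbolic operator in two variables; compare the integrating factors in [7, §5.2].

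On radial functions, $P=(h^{00})^{-1}\Box_h$ is an operator in $(t,r)$ with no zeroth-order term. By (A), it tends to $\partial_t^2-\partial_r^2-\frac{n-1}r\partial_r$. The second-order coefficients converge in $C^2$ and the first-order ones in $C^1$. Its principal part is thus that of $X_-X_+$, where
$$
X_\pm=\partial_t+\lambda_\pm\partial_r,\qquad \lambda_\pm\to\pm1\ \text{ in } C^2(D).
$$
Expand the first-order remainder in the frame $X_\pm$:
$$
P=X_-X_++b_-X_++b_+X_-=(X_-+b_-)(X_++b_+)-c,\qquad c=X_-(b_+)+b_-b_+ .
$$
The $b_\pm$ are bounded in $C^1$, so $|b_\pm|,|c|\le\beta$ for a constant $\beta$ independent of large $L$. The equation becomes
$$
(X_++b_+)v=z,\qquad (X_-+b_-)z=G:=\frac{F_L(v)}{|h^{00}|}+cv, \tag{5}
$$
with $v=0$ and $z=Af\ge A$ on the base of $D$. Wherever $v\ge0$,
$$
G\ge\tfrac12v^p-\beta v\ge-K_1,
$$
where $K_1>0$ depends only on $p$ and $\beta$.

Since $|\lambda_\pm|<2$, the backward integral curves of $X_\pm$ stay in $D$ and reach its base in time at most $1$. We may integrate (5) along them. Indeed, a radial function in $C_tH^1$ is continuous on $D$ by the one-dimensional Sobolev embedding, so $G$ is continuous. The weak solution $z\in C_tL^2$ of the second transport equation is given by the method of characteristics, so it is continuous too.

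The integrating factors lie in $[e^{-\beta},e^\beta]$. On each set $D\cap\{t\le T\}$, the two equations in (5) therefore give in turn
$$
z\ge0\ \text{ throughout}\quad\Longrightarrow\quad v\ge0\ \text{ throughout}\quad\Longrightarrow\quad z\ge e^{-\beta}A-e^{\beta}K_1\ \text{ throughout}.
$$
For $A>A_0:=e^{2\beta}K_1$ the last bound is positive, so there is no first time at which $z$ vanishes. Hence $z>0$ and $v\ge0$ in all of $D$. $\qquad\blacksquare$

This completes the proof of the Theorem.
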